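# A short proof of the asymptotic domination theorem for conditioned Bernoulli vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broman, van de Brug, Kager and Meester determined the limit of the largest probability with which two Bernoulli vectors, each conditioned to have at least $k_n$ successes, can be coupled in coordinatewise order. We give a short, self-contained proof of their full theorem, including the exact statement for finite $n$ and both formulas in the critical window. It uses one sorting lemma, Chebyshev's inequality and the ordinary central limit theorem for binomial variables. No local limit theorem or Stirling estimate is needed.

## 1. The theorem, earlier work, and what is new

A *Bernoulli vector* is a random element of $\{0,1\}^n$ with independent coordinates and success probabilities in $(0,1)$. Vectors are ordered coordinatewise. We write $|x|=\sum_u x_u$ and $|x_C|=\sum_{u\in C}x_u$.

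Fix $M$ and numbers $0<p_i\le q_i<1$ for $1\le i\le M$. For each $n$, split $\{1,\dots,n\}$ into blocks $B_1,\dots,B_M$ of sizes $m_{in}$, where $m_{in}/n\to\alpha_i\in(0,1)$. Let $X$ and $Y$ be Bernoulli vectors with success probabilities $p_i$ and $q_i$, respectively, on $B_i$. Let $k=k_n\in\{0,\dots,n\}$ satisfy $k_n/n\to\alpha\in(0,1)$.

A tilde denotes conditioning on at least $k$ successes. The quantity of interest is
$$\pi_n=\sup \mathbb P(\tilde X\le\tilde Y),$$
where the supremum is over all couplings. Put
$$\beta_i=\frac{p_i}{1-p_i}\,\frac{1-q_i}{q_i},\qquad \beta=\max_i\beta_i\le1,\qquad I=\{i:\beta_i=\beta\},$$
$$r_i=\frac{p_i}{p_i+\beta(1-p_i)},\qquad \hat k_n=\sum_i r_im_{in}.$$
When the $\beta_i$ are not all equal, define $a,b,c>0$ by
$$a^2=\sum_{i\in I}\alpha_ir_i(1-r_i),\qquad b^2=\sum_{i\notin I}\alpha_ir_i(1-r_i),\qquad c^2=a^2+b^2.$$
Let $\Phi$ be the standard normal distribution function and $\varphi_\sigma$ the $N(0,\sigma^2)$ density. For $K\in\mathbb R$, set $R_K=\sqrt{K^2+c^2\log(c^2/b^2)}$ and
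$$
P_K=\begin{cases}
\displaystyle 1-\int_{-\infty}^{\frac{c-b}{ac}K}\varphi_1(z)\,
\frac{\Phi\big(\frac{K-az}{b}\big)-\Phi\big(\frac Kc\big)}{1-\Phi\big(\frac Kc\big)}\,dz,&\beta=1,\\[3ex]
\displaystyle \Phi\Big(\frac{bK}{ac}-\frac{R_K}{a}\Big)+\Phi\Big(-\frac Ka+\frac{bR_K}{ac}\Big),&\beta<1.
\end{cases}
$$

**Theorem** (Broman, van de Brug, Kager and Meester [1, Theorem 1.8]). *If all $\beta_i$ are equal, then $\pi_n=1$ for every $n$. Otherwise:*

*(i) If $(k_n-\hat k_n)/\sqrt n\to-\infty$, then $\pi_n\to1$.*

*(ii) If $(k_n-\hat k_n)/\sqrt n\to K\in\mathbb R$, then $\pi_n\to P_K\in(0,1)$.*

*(iii) If $(k_n-\hat k_n)/\sqrt n\to+\infty$, then $\pi_n\to0$.*

In [1] the two formulas for $P_K$ are labelled $\alpha=\sum_i\alpha_ip_i$ and $\alpha>\sum_i\alpha_ip_i$. In case (ii) we have $\alpha=\sum_i\alpha_ir_i$, so these conditions mean exactly $\beta=1$ and $\beta<1$.

### Earlier work

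To my knowledge, [1] contains the only previous proof. It first establishes $M$-dimensional limit theorems for the conditioned block counts. These require:

- uniform Stirling estimates and a local limit theorem for ratios of binomial probabilities;
- a tail estimate for the overshoot above $k_n$;
- a second-order bound on how the conditional centres move with the total;
- a coarse-graining by sheared cubes, to handle a singular limit.

The theorem is then deduced using a conditional law of large numbers, several finite-$n$ comparison lemmas and a case analysis in $\alpha$.

### What is new

The contribution is a proof that needs none of the four items above, apart from a one-line overshoot bound. It bypasses the $M$-dimensional limit theorems of [1], which we neither use nor reprove.

- One lemma gives both the finite-$n$ domination and the reduction from vectors to counts.
- Parts (i) and (iii) each follow from a triangle inequality and Chebyshev's inequality, with no cases in $\alpha$.
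- Part (ii) follows from the central limit theorem for a single unconditioned vector.

There are two by-products: the finite-$n$ bound (1) below, and a short proof that $P_K$ decreases strictly from $1$ to $0$. The latter is stated in [1], where the derivation is omitted as "somewhat lengthy".

### Sources of the ideas

That a Bernoulli vector conditioned on its total increases stochastically with that total is a form of Efron's theorem [3]. Our sorting lemma adapts the Markov chain proofs of this fact by Jonasson and Nerman [5] and Liggett [7]. Cator and Ferrari [2] use the sandwich between exponential tilts in Lemma 2 to prove a Gibbs conditioning principle. Deducing a conditional limit law from an unconditional one by monotonicity is Nerman's idea [8]; see also Janson [4].

The quantity $1-\Delta$ below is the ordered affinity of [6], and formula (D3) is in Rüschendorf [9]. Reducing (ii) to the count in the blocks $i\in I$, and the closing calculus, follow [1].

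None of these results is assumed. Besides Chebyshev's inequality and the central limit theorem, we use two textbook facts. A finite irreducible aperiodic Markov chain converges to its stationary law. Pointwise convergence of distribution functions to a continuous distribution function is uniform.

## 2. Comparison by sorting

For random vectors $U,V$ taking finitely many values, define
$$\Delta(U,V)=\min\mathbb P(U\not\le V),$$
where the minimum is over all couplings. Thus $\pi_n=1-\Delta(\tilde X,\tilde Y)$. We need three properties.

**(D1)** $\Delta(U,W)\le\Delta(U,V)+\Delta(V,W)$.

**(D2)** $\Delta(f(U),f(V))\le\Delta(U,V)$ for every nondecreasing map $f$.

**(D3)** If $U,V$ are real with distribution functions $F,G$, then $\Delta(U,V)=\sup_z\,(G(z)-F(z))$.

For (D1), join two optimal couplings by making $U$ and $W$ conditionally independent given $V$. Property (D2) is immediate.

For (D3), call the supremum $d$, so that $0\le d\le1$. Since $\{V\le z\}\subset\{U\le z\}\cup\{U>V\}$, we have $\Delta\ge d$. Conversely, take $\omega$ uniform on $(0,1)$ and use quantile functions to set $U=F^{-1}(\omega)$ and $V=G^{-1}((\omega+d)\bmod 1)$. If $\omega<1-d$, then $F(V)\ge G(V)-d\ge\omega$, so $U\le V$. Hence $\Delta\le d$.

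**Lemma 1 (sorting).** *Partition the coordinates into cells, and let $N(x)$ list the number of ones of $x$ in each cell. Let $W$ be a Bernoulli vector. Suppose that each of $\mathbb P(U=x)$ and $\mathbb P(V=x)$ is $\mathbb P(W=x)$ times a function of $N(x)$. Then*
$$\Delta(U,V)=\Delta(N(U),N(V)).$$

*Proof.* The inequality $\ge$ is (D2). For the converse, couple $N(U)$ and $N(V)$ optimally. Build vectors $U_0,V_0$ with these counts by filling each cell from left to right. Then $U_0\le V_0$ whenever the counts are ordered.

For coordinates $u,v$ in the same cell, with $u=v$ allowed, let $\sigma_{uv}$ replace $(x_u,x_v)$ by $(\max(x_u,x_v),\min(x_u,x_v))$. This map is nondecreasing and preserves $N$. Draw such pairs $(u,v)$ independently, with probability proportional to the odds $w_u=\mathbb P(W_u=1)/\mathbb P(W_u=0)$. Apply the same maps successively to both vectors, obtaining $(U_\ell,V_\ell)$ after $\ell$ steps. Since order is preserved,
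$$\mathbb P(U_\ell\not\le V_\ell)\le\Delta(N(U),N(V))\qquad\text{for all }\ell.$$

Each of the two sequences is a Markov chain. On each level set of $N$ it is irreducible, because any one can move to any vacant place in its cell. It is aperiodic because $\sigma_{uu}$ is the identity. If $x'$ arises from $x$ by moving a one from $v$ to $u$, then
$$\frac{\mathbb P(x\to x')}{\mathbb P(x'\to x)}=\frac{w_u}{w_v}=\frac{\mathbb P(W=x')}{\mathbb P(W=x)}.$$
By detailed balance, the chain on each level set converges to the law of $W$ conditioned on that set. By hypothesis, these are also the conditional laws of $U$ and $V$ given their counts. Hence $U_\ell\Rightarrow U$ and $V_\ell\Rightarrow V$, and any subsequential limit of the joint laws is the required coupling. ∎

For $t\in\mathbb R$, the *tilt* $W^t$ is the Bernoulli vector obtained by adding $t$ to all the log-odds of $W$. Equivalently,
$$\mathbb P(W^t=x)\propto e^{t|x|}\,\mathbb P(W=x).$$

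**Lemma 2.** *For every Bernoulli vector $W$ and every $0\le k\le n$:*

*(a) $\Delta(W,\tilde W)=0$, and $\Delta(\tilde W,\widetilde{W^t})=0$ for $t\ge0$.*

*(b) $\Delta(\tilde W,W^t)\le\mathbb P(|W^t|<k)$ for $t\ge0$.*

*(c) $\Delta(W^t,\tilde W)\le\mathbb P(|W^t|>k)$ for all $t$.*

*Proof.* By Lemma 1 with a single cell, it suffices to compare totals.

(a) In both pairs, the law of the second total has a nondecreasing density $g$ with respect to the law of the first total $L$. Indeed, $g(m)\propto\mathbf 1_{\{m\ge k\}}$ for the first pair and $g(m)\propto e^{tm}$ for the second. Since $g-1$ is nondecreasing and $\mathbb E[g(L)-1]=0$, we have $\mathbb E[(g(L)-1)\mathbf 1_{\{L\le z\}}]\le0$ for all $z$. Apply (D3).

(b) Sample $W^t$. Keep it if $|W^t|\ge k$, and otherwise replace it by an independent copy of $\widetilde{W^t}$. The result has the law of $\widetilde{W^t}$, so $\Delta(\widetilde{W^t},W^t)\le\mathbb P(|W^t|<k)$. Apply (a) and (D1).

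(c) This holds because $|\tilde W|\ge k$. ∎

## 3. Proof of the theorem

Let $Z=X^\tau$, where $\tau=-\log\beta\ge0$. Its success probability on $B_i$ is $r_i$, so $\mathbb E|Z|=\hat k_n$. On $B_i$, the log-odds of $Y$ exceed those of $Z$ by $\log(\beta/\beta_i)$. Hence $r_i=q_i$ for $i\in I$ and $r_i<q_i$ for $i\notin I$.

### Equal $\beta_i$

Here $Y$ has the law of $X^\tau$, so Lemma 2(a) gives $\pi_n=1$ for every $n$.

From now on the $\beta_i$ are not all equal. Put $A=\bigcup_{i\in I}B_i$. Both $A$ and its complement have size of order $n$. Every use of Chebyshev's inequality below concerns a sum of at most $n$ independent Bernoulli variables, whose variance is at most $n/4$.

### Part (i)

We have $\Delta(Z,Y)=0$, since $r_i\le q_i$. By (D1) and Lemma 2(a),(b),
$$1-\pi_n\le\Delta(\tilde X,Z)+\Delta(Z,Y)+\Delta(Y,\tilde Y)\le\mathbb P(|Z|<k).\tag{1}$$
The right side tends to $0$ by Chebyshev's inequality.

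### Part (iii)

For all $s$ and all $t\ge0$, apply (D1) along $Z^s,\tilde X,\tilde Y,Y^t$. Since $Z^s$ is a tilt of $X$, Lemma 2(b),(c) gives
$$\Delta(Z^s,Y^t)\le\mathbb P(|Z^s|>k)+(1-\pi_n)+\mathbb P(|Y^t|<k).\tag{2}$$
We choose $s,t$ so that both probabilities tend to $0$ and the left side tends to $1$.

As a function of its log-odds, a success probability has derivative at most $1/4$. This derivative is bounded away from $0$ on bounded sets. For large $n$, define $\theta=\theta_n>0$ by $\mathbb E|Z^\theta|=k$. The sequence $\theta_n$ is bounded, since $k/n\to\alpha<1$. Also $k-\hat k_n\le n\theta/4$, so $\theta\sqrt n\to\infty$. Set
$$\delta=\min(\theta/2,\,n^{-1/4}),\qquad s=\theta-\delta,\qquad t=\theta-2\delta\ge0.$$
Then $\delta\to0$ and $\delta\sqrt n\to\infty$.

All the log-odds involved stay bounded. Those of $Y^t$ and $Z^t$ agree on $A$, while off $A$ those of $Y^t$ are larger by at least a positive constant. So for some constant $\kappa>0$ and all large $n$,
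$$
\begin{aligned}
k-\mathbb E|Z^s|&=\mathbb E|Z^\theta|-\mathbb E|Z^s|\ \ge\ \kappa n\delta,\\
\mathbb E|Y^t|-k&=\big(\mathbb E|Y^t|-\mathbb E|Z^t|\big)-\big(\mathbb E|Z^\theta|-\mathbb E|Z^t|\big)\ \ge\ \kappa n-n\delta/2,\\
\mathbb E|Z^s_A|-\mathbb E|Y^t_A|&=\mathbb E|Z^s_A|-\mathbb E|Z^t_A|\ \ge\ \kappa n\delta.
\end{aligned}
$$
Each gap, divided by $\sqrt n$, tends to infinity. By Chebyshev's inequality, the first two gaps make the probabilities in (2) tend to $0$. The third gives
$$\Delta(Z^s,Y^t)\ge\Delta(|Z^s_A|,|Y^t_A|)\to1,$$
by (D2) and by (D3) with $z$ midway between the two means. Hence $\pi_n\to0$.

### Part (ii)

Define
$$S(x)=\frac{|x_A|-\mathbb E|Z_A|}{\sqrt n},\qquad T(x)=\frac{|x|-k}{\sqrt n}.$$
Let $\xi\sim N(0,a^2)$ and $\eta\sim N(0,b^2)$ be independent. The central limit theorem for the independent binomial block counts of $Z$ gives
$$(S(Z),T(Z))\Rightarrow(\xi,\ \xi+\eta-K).\tag{3}$$
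In particular, $\mathbb P(|Z|\ge k)\to1-\Phi(K/c)>0$.

Let $F_n$ and $G_n$ be the distribution functions of $S(\tilde X)$ and $S(\tilde Y)$. Since $\mathbb E|Y|-k$ is positive and of order $n$, we have $\mathbb P(|Y|\ge k)\to1$. So conditioning $Y$ changes probabilities by $o(1)$. As $Y$ and $Z$ have the same law on $A$,
$$G_n(z)\to\Phi(z/a).\tag{4}$$

**Step 1: only the count on $A$ matters.** For $i\notin I$, put $h_i=(r_i+q_i)m_{in}/2$. Lemma 2(a) gives $\Delta(\tilde X,\tilde Z)=0$. Hence, by Chebyshev's inequality,
$$\mathbb P(|\tilde X_{B_i}|>h_i)\le\frac{\mathbb P(|Z_{B_i}|>h_i)}{\mathbb P(|Z|\ge k)}\to0,\qquad
\mathbb P(|\tilde Y_{B_i}|<h_i)\to0.$$
Thus the counts in these blocks are ordered with probability $1-o(1)$, uniformly over all couplings.

With respect to the law of $Z$, the laws of $\tilde X$ and $\tilde Y$ have densities proportional to
$$\beta^{|x|}\,\mathbf 1_{\{|x|\ge k\}}\qquad\text{and}\qquad \mathbf 1_{\{|x|\ge k\}}\prod_{i\notin I}(\beta/\beta_i)^{|x_{B_i}|}.\tag{5}$$
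So Lemma 1 applies, with $W=Z$ and the cells $A$ and $B_i$, $i\notin I$. Every coupling of the two counts on $A$ extends to a coupling of the full count vectors. Therefore
$$1-\pi_n=\Delta(S(\tilde X),S(\tilde Y))+o(1)=\sup_z\,(G_n(z)-F_n(z))+o(1).\tag{6}$$

**Step 2: the limit of $F_n$.** The Gaussian conditional distribution function
$$H(z,y)=\mathbb P(\xi\le z\mid\xi+\eta=y)=\Phi\Big(\frac{z-a^2y/c^2}{ab/c}\Big)$$
is continuous and strictly decreasing in $y$. We claim that
$$F_n(z)\to F(z):=\begin{cases}\mathbb P(\xi\le z\mid\xi+\eta\ge K),&\beta=1,\\ H(z,K),&\beta<1.\end{cases}\tag{7}$$

If $\beta=1$, then $X$ has the law of $Z$, and (7) is immediate from (3).

Suppose $\beta<1$, and fix $\varepsilon>0$. By (5),
$$\mathbb P(T(\tilde X)>2\varepsilon)\le\frac{\beta^{2\varepsilon\sqrt n}}{\beta^{\varepsilon\sqrt n}\;\mathbb P(0\le T(Z)\le\varepsilon)}\to0,$$
because the probability in the denominator has a positive limit by (3).

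Let $Z_-$ and $Z_+$ be $Z$ conditioned on $T(Z)\in[-\varepsilon,0]$ and on $T(Z)\in[2\varepsilon,3\varepsilon]$, respectively. In any coupling, $|Z_-|\le|\tilde X|$ always, and $|\tilde X|\le|Z_+|$ with probability $1-o(1)$. Lemma 1 with one cell gives $\Delta(Z_-,\tilde X)=0$ and $\Delta(\tilde X,Z_+)\to0$. By (D2) and (D3),
$$\mathbb P(S(Z_+)\le z)-o(1)\le F_n(z)\le\mathbb P(S(Z_-)\le z).$$
Both conditioning events have positive limiting probability. So by (3), the two outer probabilities converge to weighted averages of $H(z,\cdot)$ over $[K+2\varepsilon,K+3\varepsilon]$ and $[K-\varepsilon,K]$, respectively. Consequently
$$H(z,K+3\varepsilon)\le\liminf_n F_n(z)\le\limsup_n F_n(z)\le H(z,K-\varepsilon).$$
Letting $\varepsilon\downarrow0$ proves (7).

**Step 3: the constant.** The limits in (4) and (7) are continuous distribution functions, so both convergences are uniform. By (6),
$$\pi_n\to1-\sup_zD(z),\qquad D(z)=\Phi(z/a)-F(z).$$
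We have $D(\pm\infty)=0$. By Bayes' formula, $D'=\varphi_a\,(1-\rho)$, where
$$\rho(z)=\frac{1-\Phi((K-z)/b)}{1-\Phi(K/c)}\quad(\beta=1),\qquad
\rho(z)=\frac{\varphi_b(K-z)}{\varphi_c(K)}\quad(\beta<1).$$

If $\beta=1$, then $\rho$ is strictly increasing and equals $1$ at $z_*=K(c-b)/c$. So $D$ is maximal at $z_*$, and
$$1-D(z_*)=1-\int_{-\infty}^{z_*/a}\varphi_1(z)\,(1-\rho(az))\,dz=P_K.$$

If $\beta<1$, taking logarithms shows that $\rho(z)>1$ exactly when $|z-K|<bR_K/c$. So $D$ increases from $0$, then decreases, and finally increases to $0$. Its maximum is therefore at $z_*=K-bR_K/c$, and
$$1-D(z_*)=H(z_*,K)+\Phi(-z_*/a)=\Phi\Big(\frac{bK}{ac}-\frac{R_K}{a}\Big)+\Phi\Big(-\frac Ka+\frac{bR_K}{ac}\Big)=P_K.$$

In both cases $D$ is strictly increasing up to $z_*$, so $0<D(z_*)\le\Phi(z_*/a)<1$. Hence $0<P_K<1$, and the theorem is proved. ∎

## 4. Monotonicity of the limit

**Proposition.** *$P_K$ is strictly decreasing in $K$, with limit $1$ at $-\infty$ and limit $0$ at $+\infty$.*

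*Proof.* Write $F^K$ for the function $F$ in (7). Step 3 shows that
$$P_K=\min_z\,\big(1-\Phi(z/a)+F^K(z)\big).$$
The number $F^K(z)$ is either $H(z,K)$ or $\mathbb E[H(z,\xi+\eta)\mid\xi+\eta\ge K]$. Since $H(z,\cdot)$ is strictly decreasing, so is $K\mapsto F^K(z)$. For $K'>K$, evaluating the expression for $P_{K'}$ at the minimiser for $K$ gives $P_{K'}<P_K$.

As $K\to+\infty$, we have $F^K(z)\le H(z,K)\to0$. So $\limsup P_K\le1-\Phi(z/a)$ for every $z$, and hence $P_K\to0$.

Finally, take $k_n=\lfloor\hat k_n+K\sqrt n\rfloor$ and let $n\to\infty$ in (1). This gives $P_K\ge1-\Phi(K/c)$, which tends to $1$ as $K\to-\infty$. ∎
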